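# Sharp uniform error bounds of every order for a continuous approximation of non-negative random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sangüesa (2010) obtained a uniform error bound of order $1/t^2$ for a continuous approximation of distribution functions based on derivatives of the Laplace transform. We prove bounds of every order $1/t^m$, with best possible constants for the underlying extrapolated gamma-type operators, and we characterize the functions for which the continuous approximation has this order. For $m=2$, the constant $9/16$ in Sangüesa's theorem is replaced by the optimal value $1/16$, and the best error constant of the extrapolated operator is found exactly for each function. For mixtures of Erlang distributions, the second-order constant drops from $2.0375$ to $1/4$, and on a fixed, sufficiently fine grid the error decreases geometrically in $m$.

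**Keywords:** gamma-type operator; Laplace transform; phase-type distribution; Richardson extrapolation; sharp constants

## 1. Introduction

The distribution of a convolution or of a random sum is seldom known in closed form, although its Laplace transform usually is. Let $X$ be a non-negative random variable with distribution function $F$, and put $\phi_X(t):=Ee^{-tX}$. A classical inversion formula ([4], Section VII.6) approximates $F$ by

$$L_t^*F(x):=\sum_{i=0}^{[tx]}\frac{(-t)^i}{i!}\phi_X^{(i)}(t),\qquad x\ge0,\ t>0,\tag{1}$$

where $[\cdot]$ is the integer part. We measure errors in the norm $\|\cdot\|$, the essential supremum of the absolute value on $(0,\infty)$.

Even for smooth $F$, the error in (1) is only of order $1/t$. Sangüesa [12] applied one step of Richardson's extrapolation, obtaining an operator $L_t^{[2]}$, and then interpolated linearly, obtaining a computable operator $M_t^{[2]}$. Her main result ([12], Theorems 3.1 and 3.2) is

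$$\|M_t^{[2]}g-g\|\le\frac1{t^2}\Big(\frac18\|g''\|+\frac16\|xg'''(x)\|+\frac9{16}\|x^2g^{(4)}(x)\|\Big),\tag{2}$$

together with the same bound, without the first term, for $L_t^{[2]}$. She deduced the bound $2.0375/t^2$ for mixtures of Erlang distributions with rate 1, and she applied (2) to renewal equations and ruin probabilities in [13]. We know of no later improvement of these estimates.

Higher-order extrapolation is well known for the closely related Post–Widder formula. The pointwise error expansion is given by Jagerman [6], and extrapolation algorithms appear in [1, 14], with asymptotic error bounds in [14]. Direct, inverse and saturation theorems for linear combinations of positive operators, with unspecified constants, can be found in [10, 11] and in [3], Chapter 9. See also [5, 8] for rates in semigroup approximation and [15] for recent asymptotic expansions. Our concern is with explicit bounds which, like (2), hold on the whole half-line and for every $t>0$.

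We go beyond (2) in three ways. First, we define operators $L_t^{[m]}$ and $M_t^{[m]}$ of any order $m\geq 2$ (Section 2) and bound their errors, with optimal constants for $L_t^{[m]}$ (Section 3). In particular, (2) holds with $1/16$ in place of $9/16$, and then none of its constants can be lowered. Second, we prove in Section 4 the identity

$$\sup_{t>0}t^2\|L_t^{[2]}g-g\|=\Big\|\frac{x}{6}g'''(x)+\frac{x^2}{16}g^{(4)}(x)\Big\|.$$

It determines the best error constant of $M_t^{[2]}$ within a factor 2 for each individual $g$. Third, we show in the same section that our smoothness assumptions are necessary for $M_t^{[m]}$ to have order $1/t^m$. Sections 5 and 6 contain the applications to gamma distributions, mixtures of Erlang distributions and phase-type distributions.

## 2. The approximation procedure

Throughout, $m\ge2$ is an integer, $\mathbb N^*:=\{1,2,\dots\}$, and $\mathcal P$ is the class of continuous functions on $[0,\infty)$ with at most polynomial growth. Write $f_{a,p}(x):=a^px^{p-1}e^{-ax}/\Gamma(p)$. Let $(S(u),u\ge0)$ be a gamma process, so that $S(0)=0$ and $S(u)$ has density $f_{1,u}$. As in [12], we start from the operator

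$$L_tg(x):=Eg\Big(\frac{S(tx)}t\Big),\qquad x\ge0,\ t>0.$$

Using the classical extrapolation weights (see [1]), we define

$$L_t^{[m]}g:=\sum_{j=1}^mw_{m,j}L_{jt}g,\qquad w_{m,j}:=\prod_{1\le i\le m,\ i\ne j}\frac j{j-i}=\frac{(-1)^{m-j}j^m}{j!\,(m-j)!}.\tag{3}$$

Thus $L_t^{[m]}g(x)$ is the value at $h=0$ of the polynomial of degree less than $m$ which interpolates $h\mapsto L_{1/h}g(x)$ at $h=1/t,1/(2t),\dots,1/(mt)$.

Next, we interpolate in $x$. Let $\Delta g(y):=g(y+1/t)-g(y)$, $n:=[tx]$ and $\theta:=tx-n$. Put

$$I_tg(x):=\sum_{i=0}^{m-1}\binom\theta i\Delta^ig\Big(\frac nt\Big),\qquad M_t^{[m]}g:=I_tL_t^{[m]}g.\tag{4}$$

The function $M_t^{[m]}g$ is continuous and piecewise polynomial. For $m=2$, (3) and (4) are exactly the operators of [12]. The following extension of [12], Proposition 2.1, shows that $M_t^{[m]}F$ is computed from $m$ discretizations of type (1).

**Proposition 2.1.** *Let $F$ be the distribution function of a non-negative random variable $X$. Then $M_t^{[m]}F(0)=F(0)$ and*

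$$M_t^{[m]}F\Big(\frac nt\Big)=L_t^{[m]}F\Big(\frac nt\Big)=\sum_{j=1}^mw_{m,j}L_{jt}^*F\Big(\frac{jn-1}{jt}\Big),\qquad n\in\mathbb N^*.$$

*Proof.* The assertion at 0 is clear. If $X$ is independent of $S$, then

$$L_tF(n/t)=P(S(n)\ge tX)=E\sum_{i=0}^{n-1}e^{-tX}\frac{(tX)^i}{i!}=L_t^*F\Big(\frac{n-1}t\Big).$$

Replace $(t,n)$ by $(jt,jn)$ and use (3). ∎

We record three elementary facts. If $g$ is continuous on $[0,\infty)$ and $m$ times differentiable on $(0,\infty)$, Lagrange's remainder formula gives

$$g(x)-I_tg(x)=\binom\theta m\frac{g^{(m)}(\xi)}{t^m}\quad\text{for some }\xi\in\Big(\frac nt,\frac{n+m-1}t\Big).\tag{5}$$

For $i\ge2$, we have $|\binom\theta i|\le\theta(1-\theta)/i\le1/(4i)$. The first two terms of the sum in (4) form a convex combination of values of $g$. Therefore,

$$\|I_tg\|\le\Big(1+\sum_{i=2}^{m-1}2^{i-2}\Big)\sup_{n\geq 0}|g(n/t)|=2^{m-2}\sup_{n\geq 0}|g(n/t)|.\tag{6}$$

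Finally, if $U_t$ denotes either $L_t^{[m]}$ or $M_t^{[m]}$, the definitions give

$$U_t[g(c\,\cdot)](x)=U_{t/c}\,g(cx),\qquad c>0.\tag{7}$$

## 3. Error bounds for the approximation

Let $\mathcal D^{[m]}$ be the class of $g\in\mathcal P$ such that $g^{(2m-1)}$ exists and is locally absolutely continuous on $(0,\infty)$, and

$$\|x^kg^{(m+k)}(x)\|<\infty,\qquad k=1,\dots,m.$$

Let $\mathcal D_1^{[m]}:=\{g\in\mathcal D^{[m]}:\|g^{(m)}\|<\infty\}$. For $m=2$, these classes contain all the functions for which Theorems 3.1 and 3.2 of [12], respectively, give a finite bound.

For $k=1,\dots,m$, put

$$b_{m,k}:=\sum_{\substack{j_1+\dots+j_k=m\\ j_1,\dots,j_k\ge1}}\ \prod_{i=1}^k\frac1{j_i+1},\qquad c_{m,k}:=\frac{b_{m,k}}{m!\,k!},\tag{8}$$

and define

$$A_mg(x):=\sum_{k=1}^mc_{m,k}\,x^kg^{(m+k)}(x).$$

For instance,

$$A_2g=\frac x6g'''+\frac{x^2}{16}g^{(4)},\qquad A_3g=\frac x{24}g^{(4)}+\frac{x^2}{36}g^{(5)}+\frac{x^3}{288}g^{(6)}.$$

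The numbers $m!\,c_{m,k}$ are the coefficients in Jagerman's expansion [6].

The proof of (2) uses a Taylor expansion of $g$. We instead differentiate $L_{1/h}g(x)$ with respect to $h$, in the spirit of the differential calculus for probabilistic operators of Adell and Lekuona [2]. This leads to an exact formula for the error.

**Lemma 3.1.** *Let $x,t>0$. There are positive random variables $Z_1,\dots,Z_m$ such that*

$$L_t^{[m]}g(x)-g(x)=\frac{(-1)^{m-1}}{t^m}\sum_{k=1}^mc_{m,k}\,x^kEg^{(m+k)}(Z_k),\qquad g\in\mathcal D^{[m]},\tag{9}$$

*and*

$$x^kEZ_k^{-k}\le1,\qquad E|Z_k-x|\le\sqrt{x/t}+2m/t.\tag{10}$$

*Proof.* We first construct the $Z_k$, taking all the ingredients independent. Let $(\tau_0,\dots,\tau_m)$ be uniform on the simplex $\{\tau_j\ge0,\ \sum\tau_j=1\}$, and put $H:=\sum_{j=1}^m\tau_j/(jt)$. Then $0<H\le1/t$ almost surely.

For $j\ge1$, let $Y_j$ be distributed as $V_jS(j+1)$, where $V_j$ has density $(j+1)v^j$ on $(0,1)$. Choose a composition $(j_1,\dots,j_k)$ of $m$ with probability $b_{m,k}^{-1}\prod_i(j_i+1)^{-1}$. Given this choice, let $T_k$ be the sum of independent copies of $Y_{j_1},\dots,Y_{j_k}$. Define

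$$Z_k:=H\big(S(x/H)+T_k\big).$$

This random variable is absolutely continuous. Its moments are finite, because $E(hS(x/h))^n=x(x+h)\cdots(x+(n-1)h)$. Since $hS(x/h)$ has mean $x$ and variance $xh$, and $ET_k\le m+k$, the second inequality in (10) holds.

Let $V$ be uniform on $(0,1)$. Then $Y_j$ is stochastically larger than $VS(2)$. The latter is a standard exponential random variable, because $\int_0^1(1+sv)^{-2}dv=(1+s)^{-1}$. Hence $T_k$ is stochastically larger than $S(k)$. Writing $\beta=x/h$, we get

$$x^kE(Z_k^{-k}\mid H=h)\le\beta^kE\,S(\beta+k)^{-k}=\frac{\beta^k}{\beta(\beta+1)\cdots(\beta+k-1)}\le1.$$

This proves (10).

We turn to (9). For $u\in C^m([0,1/t])$, Newton's interpolation remainder and the Hermite–Genocchi formula for divided differences give

$$\sum_{j=1}^mw_{m,j}\,u\Big(\frac1{jt}\Big)-u(0)=\frac{(-1)^{m-1}}{m!\,t^m}\,E\frac{u^{(m)}(H)}{m!}.\tag{11}$$

Take first $g(y)=e^{-sy}$, with $s$ purely imaginary. Then

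$$u(h):=L_{1/h}g(x)=(1+sh)^{-x/h}=e^{x\kappa(h)},\qquad\kappa(h):=-\int_0^1\frac{s\,dv}{1+shv}.$$

The function $u$ is smooth on $[0,\infty)$, with $u(0)=g(x)$. For $j\geq 1$,

$$\frac{\kappa^{(j)}(h)}{j!}=(-s)^{j+1}\int_0^1\frac{v^j\,dv}{(1+shv)^{j+1}}=\frac{(-s)^{j+1}}{j+1}Ee^{-shY_j}.$$

By Faà di Bruno's formula,

$$\begin{aligned}\frac{u^{(m)}(h)}{m!}&=u(h)\sum_{k=1}^m\frac{x^k}{k!}\sum_{\substack{j_1+\dots+j_k=m\\ j_1,\dots,j_k\ge1}}\ \prod_{i=1}^k\frac{\kappa^{(j_i)}(h)}{j_i!}\\&=\sum_{k=1}^m\frac{b_{m,k}}{k!}x^k(-s)^{m+k}Ee^{-sh(S(x/h)+T_k)}.\end{aligned}$$

Together with (11), this is (9) for such exponentials. By Fourier inversion and Fubini's theorem, (9) holds for all $g\in C_c^\infty(\mathbb R)$. By truncation with smooth cut-off functions and dominated convergence, it holds whenever $g$ is smooth in a neighbourhood of $[0,\infty)$ and all its derivatives have polynomial growth.

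Finally, let $g\in\mathcal D^{[m]}$. Take a smooth probability density $\rho$ supported in $[1,2]$, and put $g_\varepsilon(y):=\int g(y+\varepsilon v)\rho(v)\,dv$. Then (9) holds for $g_\varepsilon$. As $\varepsilon\downarrow0$, we have $g_\varepsilon\to g$ pointwise, under a common polynomial bound. Also, $g_\varepsilon^{(m+k)}\to g^{(m+k)}$ almost everywhere, and

$$|g_\varepsilon^{(m+k)}(y)|\le y^{-k}\|x^kg^{(m+k)}(x)\|.$$

By (10) and dominated convergence, (9) holds for $g$. ∎

The next lemma, which is of a standard type, will provide our lower bounds.

**Lemma 3.2.** *Let $g\in\mathcal P\cap C^\infty((0,\infty))$. Then, locally uniformly on $(0,\infty)$,*

$$\lim_{t\to\infty}t^m(L_t^{[m]}g-g)=(-1)^{m-1}A_mg.\tag{12}$$

*If $x>0$ and $0\le\theta<1$ are fixed and $t=(n+\theta)/x$, $n\in\mathbb N^*$, then*

$$\lim_{n\to\infty}t^m\big(M_t^{[m]}g(x)-g(x)\big)=(-1)^{m-1}A_mg(x)-\binom\theta mg^{(m)}(x).\tag{13}$$

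*Proof.* Let $J\subset(0,\infty)$ be a compact interval. Write $g=g_1+g_2$, where $g_1\in C_c^\infty((0,\infty))$ and $g_2$ vanishes in a neighbourhood of $J$. For $g_1$, (12) follows from (9) and (10).

There are a constant $C$ and an integer $N>m$ such that $|g_2(y)|\le C(y-x)^{2N}$ for $x\in J$ and $y\ge0$. The central moment of order $2N$ of $S(u)$ is a polynomial of degree $N$ in $u$. Hence $L_t^{[m]}g_2=O(t^{-N})$ uniformly on $J$, which proves (12).

For (13), write

$$M_t^{[m]}g-g=I_t(L_t^{[m]}g-g)+(I_tg-g).\tag{14}$$

At $x$, the operator $I_t$ is a combination of evaluations at $m$ points tending to $x$, with fixed coefficients adding up to 1. Thus (13) follows from (12) and (5). ∎

We can now state the bounds of arbitrary order.

**Theorem 3.1.** *Let $m\ge2$ and $t>0$. For $g\in\mathcal D^{[m]}$,*

$$\|L_t^{[m]}g-g\|\le\frac1{t^m}\sum_{k=1}^mc_{m,k}\|x^kg^{(m+k)}(x)\|.\tag{15}$$

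*For $g\in\mathcal D_1^{[m]}$,*

$$\|M_t^{[m]}g-g\|\le\frac1{t^m}\Big(\frac{\|g^{(m)}\|}{4m}+2^{m-2}\sum_{k=1}^mc_{m,k}\|x^kg^{(m+k)}(x)\|\Big).\tag{16}$$

*In particular, for $g\in\mathcal D_1^{[2]}$,*

$$\|M_t^{[2]}g-g\|\le\frac1{t^2}\Big(\frac18\|g''\|+\frac16\|xg'''(x)\|+\frac1{16}\|x^2g^{(4)}(x)\|\Big).\tag{17}$$

*Inequalities (15) and (17) become false if any one of their constants is decreased.*

*Proof.* By Lemma 3.1, the right-hand side of (15) bounds the error at every $x>0$, and the error at 0 vanishes. Inequality (16) then follows from (14), (5) and (6).

To prove optimality, let $\varepsilon>0$. We will construct $g\in C_c^\infty((0,\infty))$ such that, for $k=1,\dots,m$,

$$\|g^{(m)}\|<\varepsilon,\qquad g^{(m+k)}(1)>1,\qquad\|x^kg^{(m+k)}(x)\|<g^{(m+k)}(1)+\varepsilon.\tag{18}$$

For each $n\geq 0$, there is $\chi_n\in C_c^\infty(\mathbb R)$ with $|\chi_n^{(n)}|\le1$ everywhere and $\chi_n^{(n)}=1$ near 0. Indeed, take a bump function for $\chi_0$, and put $\chi_{n+1}(y):=\int_{-\infty}^y(\chi_n(v)-\chi_n(v-R))\,dv$, with $R$ so large that the two supports are disjoint. Starting from $g_0:=0$, define

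$$g_k(x):=g_{k-1}(x)+B_k\delta_k^{m+k}\chi_{m+k}\Big(\frac{x-1}{\delta_k}\Big),\qquad B_k:=2+\|x^kg_{k-1}^{(m+k)}(x)\|.$$

Near 1, $g_{k-1}$ is a polynomial of degree less than $m+k$. Hence $g_k^{(m+k)}(1)=B_k$, and $\|x^kg_k^{(m+k)}(x)\|\to B_k$ as $\delta_k\downarrow0$. At the same time, the derivatives of $g_k-g_{k-1}$ of order less than $m+k$ tend to 0 uniformly, and their supports shrink to $\{1\}$. If $\delta_1,\dots,\delta_m$ are successively chosen small enough, then $g:=g_m$ satisfies (18).

For this function, (12) gives

$$\lim_{t\to\infty}t^m|L_t^{[m]}g(1)-g(1)|=A_mg(1)>\sum_{k=1}^mc_{m,k}\big(\|x^kg^{(m+k)}(x)\|-\varepsilon\big).$$

Each norm exceeds 1 and $\varepsilon$ is arbitrary, so no constant in (15) can be decreased. Since $\|g^{(m)}\|<\varepsilon$ and $M_t^{[m]}g(1)=L_t^{[m]}g(1)$ for integer $t$, the same is true of the last two constants in (17). For the first one, $g(x)=x^2$ gives equality in (17). Finally, by (7), a counterexample for one value of $t$ provides a counterexample for every value. ∎

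## 4. The exact second-order bound and converse results

The bound (15) takes no account of cancellation between the terms of $A_mg$. We will show that, for $m=2$, this cancellation can be kept in full. Fix $x,t>0$ and write

$$\Lambda g:=g(x)-L_t^{[2]}g(x).$$

By (9), $\Lambda$ vanishes on quadratic polynomials. For $\alpha\in\{1/3,2\}$, consider the test function

$$\varphi_\alpha(y):=\int_0^\infty\Big(1_{\{s<1\}}\Big(1-sy+\frac{s^2y^2}2\Big)-e^{-sy}\Big)\frac{ds}{s^{1+\alpha}},\qquad y\ge0.$$

It belongs to $\mathcal P$ and satisfies

$$\varphi_\alpha'''(y)=\Gamma(3-\alpha)\,y^{\alpha-3},\qquad y>0.\tag{19}$$

Up to sign and a quadratic polynomial, $\varphi_2$ is the test function used in [12]. The function $\varphi_{1/3}$ enters because $A_2\varphi_{1/3}=0$.

**Lemma 4.1.** *We have $\Lambda\varphi_{1/3}\ge0$ and $\Lambda\varphi_2\le5/(48t^2)$.*

*Proof.* Let $u(h):=L_{1/h}\varphi_\alpha(x)$ for $h>0$, and $u(0):=\varphi_\alpha(x)$. This function is continuous on $[0,\infty)$, and for $h>0$

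$$u(h)=\int_0^\infty\Big(1_{\{s<1\}}\Big(1-sx+\frac{s^2x(x+h)}2\Big)-(1+sh)^{-x/h}\Big)\frac{ds}{s^{1+\alpha}}.$$

Put

$$\beta:=\frac xh,\qquad q:=\frac{sh}{1+sh},\qquad D:=-\log(1-q)-q=\sum_{n\ge2}\frac{q^n}n.$$

The function $\kappa(h)=-h^{-1}\log(1+sh)$ satisfies $\kappa'=D/h^2$ and $\kappa''=(q^2-2D)/h^3$. Hence

$$-\frac{\partial^2}{\partial h^2}(1+sh)^{-x/h}=\frac{\beta(1-q)^\beta}{h^2}\big(2D-q^2-\beta D^2\big).$$

The first two $h$-derivatives of the bracket in the integral for $u$ are bounded, and are $O(s^3)$ as $s\downarrow0$, locally uniformly in $h>0$. We may therefore differentiate twice under the integral sign. Taking $q$ as the variable of integration, we find

$$u''(h)=h^{\alpha-2}\int_0^1\beta(1-q)^{\beta-1}\frac{(1-q)^\alpha}{q^{\alpha+1}}\big(2D-q^2-\beta D^2\big)\,dq.$$

The function $G(q):=(1-q)^\alpha q^{-\alpha-1}D^2$ tends to 0 at both endpoints, so that

$$\int_0^1\beta(1-q)^{\beta-1}G\,dq=\int_0^1(1-q)^\beta G'\,dq.$$

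Using this and $dD/dq=q/(1-q)$, we obtain

$$u''(h)=h^{\alpha-2}\int_0^1\beta(1-q)^{\beta-1}\frac{(1-q)^\alpha}{q^{\alpha+1}}R_\alpha(q)\,dq,\tag{20}$$

where

$$R_\alpha(q):=2(1-q)D-q^2+\Big(\frac{\alpha+1}q-1\Big)D^2.$$

Let $\sigma_n:=\sum_{i=2}^{n-1}1/i$, with $\sigma_2=0$. We have

$$2(1-q)D-q^2=-\sum_{n\ge3}\frac{2q^n}{n(n-1)},\qquad D^2=\sum_{n\ge4}\frac{2\sigma_{n-1}}nq^n.$$

Since $\sigma_n=\sigma_{n-1}+1/(n-1)$ for $n\geq 3$, it follows that

$$R_\alpha(q)=\sum_{n\ge3}\frac{2\sigma_n(\alpha n-1)}{n(n+1)}q^n.$$

For $\alpha=1/3$, all the coefficients are non-negative, and thus $u''\ge0$. For $\alpha=2$, we use $2\sigma_n\le n-2$ and $(2n-1)/(n(n+1))\le5/12$, both valid for $n\geq 3$, to get

$$R_2(q)\le\frac5{12}\sum_{n\ge3}(n-2)q^n=\frac5{12}\,\frac{q^3}{(1-q)^2}.$$

Then (20) gives $u''\le5/12$. Both assertions now follow, because

$$\Lambda\varphi_\alpha=u(0)-2u\Big(\frac1{2t}\Big)+u\Big(\frac1t\Big)=\frac{u''(\xi)}{4t^2}$$

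for some $\xi\in(0,1/t)$. ∎

We next count the sign changes of a Peano kernel, a technique familiar from the theory of Tchebycheff systems [7].

**Lemma 4.2.** *Let $K(z):=\frac12\Lambda[(\cdot-z)_+^2]$, $z>0$. Then $K(z)=O(z^2)$ as $z\downarrow0$, and $K$ decays exponentially at infinity. There is $z_0>0$ such that $K\le0$ on $(0,z_0)$ and $K\ge0$ on $(z_0,\infty)$. Moreover,*

$$\Lambda g=\int_0^\infty K(z)g'''(z)\,dz,\qquad g\in\mathcal D^{[2]}\cup\{\varphi_{1/3},\varphi_2\}.\tag{21}$$

*Proof.* We have $\Lambda g=g(x)+\int_0^\infty g(y)\lambda(y)\,dy$, where, for some constant $C>0$,

$$\lambda(y):=f_{t,tx}(y)-2f_{2t,2tx}(y)=f_{t,tx}(y)\big(1-Cy^{tx}e^{-ty}\big).$$

The function $y^{tx}e^{-ty}$ increases on $(0,x)$, decreases on $(x,\infty)$ and tends to 0 at both ends. Also, $\int\lambda=-1$. Hence there are points $0<y_1<x<y_2$ such that $\lambda<0$ on $(y_1,y_2)$ and $\lambda>0$ outside $[y_1,y_2]$. Since $\Lambda$ vanishes on quadratic polynomials,

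$$2K(z)=\begin{cases}-\int_0^\infty(z-y)_+^2\lambda(y)\,dy,& z\le x,\\[3pt] \int_0^\infty(y-z)_+^2\lambda(y)\,dy,& z\ge x.\end{cases}\tag{22}$$

This gives the estimates at 0 and at infinity, even with $|\lambda|$ in place of $\lambda$. Taylor's formula at $x$, with integral remainder, and Fubini's theorem then give (21).

By (22), $K<0$ on $(0,y_1]$ and $K>0$ on $[y_2,\infty)$. For $z\in(y_1,x]$, the ratio $(z-y)_+/(z-y_1)$ is non-increasing in $z$ if $y<y_1$, non-decreasing if $y_1<y<x$, and zero if $y\geq x$. In view of the signs of $\lambda$, the function $K(z)/(z-y_1)^2$ is non-decreasing on $(y_1,x]$.

Likewise, for $z\in[x,y_2)$, the ratio $(y-z)_+/(y_2-z)$ is non-decreasing in $z$ if $y>y_2$, non-increasing if $x<y<y_2$, and zero if $y\le x$. Hence $K(z)/(y_2-z)^2$ is non-decreasing on $[x,y_2)$. The sign of $K$ is therefore non-decreasing on $(0,\infty)$, as claimed. ∎

Our lower bounds will be extended to non-smooth functions by averaging over dilations. For $0<\delta<1/2$, let $\rho_\delta$ be a smooth probability density supported in $[1-\delta,1]$. For $g\in\mathcal P$, put

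$$g^\delta(y):=\int g(cy)\rho_\delta(c)\,dc.$$

Then $g^\delta\in\mathcal P\cap C^\infty((0,\infty))$. Let $U_t$ be $L_t^{[m]}$ or $M_t^{[m]}$. By (7), we have $t^m\|U_tg^\delta-g^\delta\|\le\sup_{\tau\ge t}\tau^m\|U_\tau g-g\|$, and so

$$\limsup_{t\to\infty}t^m\|U_tg^\delta-g^\delta\|\le\limsup_{t\to\infty}t^m\|U_tg-g\|.\tag{23}$$

As $\delta\downarrow0$, $g^\delta\to g$ locally uniformly. Consequently, if $B$ is a linear differential operator with polynomial coefficients and $\|Bg^\delta\|\le C$ for all $\delta$, then the distribution $Bg$ on $(0,\infty)$ is a function with $\|Bg\|\le C$.

**Theorem 4.1.** *For every $g\in\mathcal D^{[2]}$,*

$$\sup_{t>0}t^2\|L_t^{[2]}g-g\|=\limsup_{t\to\infty}t^2\|L_t^{[2]}g-g\|=\|A_2g\|.$$

*Proof.* Fix $x,t>0$. Almost everywhere, $(z^{8/3}g'''(z))'=16z^{2/3}A_2g(z)$. Also, $z^{8/3}g'''(z)\to0$ as $z\downarrow0$, because $zg'''(z)$ is bounded. Thus

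$$g'''(z)=16z^{-8/3}\int_0^zy^{2/3}A_2g(y)\,dy.$$

We insert this into (21). Since $\int_0^\infty|K(z)|z^{-1}dz<\infty$, Fubini's theorem gives

$$\Lambda g=\int_0^\infty Q(y)A_2g(y)\,dy,\qquad Q(y):=16y^{2/3}\int_y^\infty z^{-8/3}K(z)\,dz.$$

We claim that $Q\ge0$. For $y\ge z_0$, this is clear from Lemma 4.2. For $y<z_0$, Lemmas 4.1 and 4.2 and (19) give

$$\int_y^\infty z^{-8/3}K(z)\,dz\ge\int_0^\infty z^{-8/3}K(z)\,dz=\frac{\Lambda\varphi_{1/3}}{\Gamma(8/3)}\ge0.$$

By the same results,

$$\int_0^\infty Q(y)\,dy=\frac{48}5\int_0^\infty\frac{K(z)}z\,dz=\frac{48}5\Lambda\varphi_2\le\frac1{t^2}.$$

Hence $|\Lambda g|\le\|A_2g\|/t^2$ for all $x,t>0$.

Conversely, (12) and (23) give $\|A_2g^\delta\|\le\limsup_{t\to\infty}t^2\|L_t^{[2]}g-g\|$. Letting $\delta\downarrow0$ finishes the proof. ∎

We now show that (16) cannot be extended to a larger class of functions. For $g\in\mathcal P$, write

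$$\ell_m(g):=\limsup_{t\to\infty}t^m\|M_t^{[m]}g-g\|.$$

**Theorem 4.2.** *Let $g\in\mathcal P$ and $m\ge2$.*

(i) *We have $\ell_m(g)<\infty$ if and only if $g\in\mathcal D_1^{[m]}$. In that case,*

$$\|x^kg^{(m+k)}(x)\|\le C_m\,\ell_m(g),\qquad k=0,\dots,m,\tag{24}$$

*where $C_m$ depends only on $m$. In particular, $\ell_m(g)=0$ only for polynomials of degree less than $m$.*

(ii) *If $g\in\mathcal D_1^{[2]}$, then*

$$\max\Big\{\frac{\|g''\|}8,\ \|A_2g\|\Big\}\le\ell_2(g)\le\sup_{t>0}t^2\|M_t^{[2]}g-g\|\le\frac{\|g''\|}8+\|A_2g\|.$$

*Proof.* The sufficiency in (i) is (16). The last inequality in (ii) follows from Theorem 4.1, (14), (5) and (6). It remains to prove (24) and the first inequality in (ii), assuming that $\ell:=\ell_m(g)<\infty$. By (23) and the observation following it, we may suppose that $g\in C^\infty((0,\infty))$. Note that (24) for distributional derivatives implies $g\in\mathcal D_1^{[m]}$.

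Taking $\theta=0$ and $\theta=1/2$ in (13), we get

$$\|A_mg\|\le\ell,\qquad\Big\|(-1)^{m-1}A_mg-\binom{1/2}mg^{(m)}\Big\|\le\ell.\tag{25}$$

Hence $f(v):=g^{(m)}(e^v)$ is bounded on $\mathbb R$ by $2\ell/|\binom{1/2}m|$. With $x=e^v$ and $\partial=d/dv$, we have

$$x^kg^{(m+k)}(x)=\partial(\partial-1)\cdots(\partial-k+1)f(v).$$

Thus $A_mg(e^v)=P(\partial)f(v)$ for a fixed polynomial $P$ of degree $m$.

We now argue as in the classical Esclangon–Landau theorem. On an arbitrary interval of length 1, write $f=f_0+f_1$, where $f_1$ solves $P(\partial)f_1=P(\partial)f$ with zero initial data. By variation of constants, the $C^m$ norm of $f_1$ is at most a constant times $\ell$. The function $f_0$ lies in the finite-dimensional kernel of $P(\partial)$, so its $C^m$ norm is at most a constant times its supremum, and hence at most a constant times $\ell$. By translation invariance, these constants do not depend on the interval. This proves (24).

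For $m=2$, the second inequality in (25) reads

$$\Big|\frac f8-\frac5{48}f'-\frac1{16}f''\Big|\le\ell.$$

Let $v_\varepsilon$ maximize $f(v)-\varepsilon\sqrt{1+v^2}$, where $\varepsilon>0$. Then $|f'(v_\varepsilon)|\le\varepsilon$ and $f''(v_\varepsilon)\le\varepsilon$, so that $f(v_\varepsilon)/8\le\ell+\varepsilon/6$. As $\varepsilon\downarrow0$, we have $f(v_\varepsilon)\to\sup f$. Applying the same argument to $-f$, we obtain $\|g''\|/8\le\ell$. Together with the first inequality in (25), this proves (ii). ∎

**Example 4.1.** The geometric sum in [12], Example 2.1, has distribution function $F(x)=1-(1-p)e^{-px}$. Put

$$\eta(y):=y\,|8-3y|\,e^{-y},\qquad y\ge0.\tag{26}$$

The local maxima of $\eta$ are $\eta(2/3)=4e^{-2/3}$ and $\eta(4)=16e^{-4}$. Therefore,

$$\|A_2F\|=\frac{(1-p)p^2}{48}\|\eta\|=\frac{(1-p)p^2e^{-2/3}}{12}.$$

Take $p=0.1$ and $t=5$, as in [12]. At the grid points, Theorem 3.1 of [12] gives an error bound of about $1.32\times10^{-4}$. Theorem 4.1 gives about $1.54\times10^{-5}$. The actual error at $x=33/5$ is about $1.51\times10^{-5}$.

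**Remark 4.1.** We do not know whether the analogue of Theorem 4.1 holds for $m\ge3$. For such $m$, we also make no claim of optimality for the constants in (16).

## 5. Application to gamma distributions

Let $F_p$ be the distribution function with density $f_p:=f_{1,p}$. If $p<m$ is not an integer, then $F_p^{(m)}$ is unbounded near 0, and Theorem 4.2 rules out the order $1/t^m$ for $M_t^{[m]}F_p$. For all the remaining values, $p\in\mathbb N^*\cup[m,\infty)$, we will give bounds which do not depend on $p$.

We use Hankel's formula $x^{p-1}/\Gamma(p)=(2\pi i)^{-1}\int e^{xz}z^{-p}dz$, with the contour formed by the unit circle and the two sides of $(-\infty,-1]$. Multiplying by $e^{-x}$ and differentiating $n\geq 0$ times, we obtain, for $x>0$,

$$F_p^{(n+1)}(x)=\frac1{2\pi}\int_{-\pi}^\pi\zeta^ne^{x\zeta}e^{i(1-p)\omega}\,d\omega+\frac{\sin\pi p}\pi\int_1^\infty(-1-r)^ne^{-x(1+r)}\frac{dr}{r^p},\tag{27}$$

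where $\zeta:=e^{i\omega}-1$. In the first integral, we write $y:=x(1-\cos\omega)$, so that

$$x|\zeta|^2=2y,\qquad x\zeta=-y+ix\sin\omega,\qquad dy=x\sin\omega\,d\omega.\tag{28}$$

**Lemma 5.1.** *Let $p\in\mathbb N^*\cup[m,\infty)$. Then*

$$\|F_p^{(m)}\|\le2^{m-2},\qquad\|x^kF_p^{(m+k)}(x)\|\le2^{m-1}k!,\quad k=1,\dots,m.$$

*Proof.* Set $f_q:=0$ for $q=0,-1,-2,\dots$. Since $f_q'=f_{q-1}-f_q$, we have, as in [12], Lemma 4.2,

$$F_p^{(m)}=\sum_{i=0}^{m-1}\binom{m-1}i(-1)^if_{p-m+1+i}.$$

For $q\ge1$, we have $0\le f_q\le1$, because $f_q$ is the convolution of $f_1$ with a probability distribution. The positive coefficients add up to $2^{m-2}$ and the negative ones to $-2^{m-2}$. This gives the first bound.

For the second bound, multiply (27), with $n=m+k-1$, by $x^k$. We will use the inequality $y^ke^{-y}\le(k/e)^k\le k!/e$. The second term vanishes for integer $p$. Otherwise $p>m$, and its modulus is at most

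$$\frac{k!}e\,\frac{|\sin\pi p|}\pi\int_1^\infty\frac{(1+r)^{m-1}}{r^p}\,dr\le\frac{2^{m-1}k!}e\,\frac{|\sin\pi p|}{\pi(p-m)}\le\frac{2^{m-1}k!}e.$$

By (28), the modulus of the first term is at most

$$\frac{2^k}\pi\int_0^\pi|\zeta|^{m-k-1}y^ke^{-y}\,d\omega.\tag{29}$$

If $k<m$, this is at most $2^{m-1}k!/e$, since $|\zeta|\le2$. If $k=m$, we use

$$\frac2{|\zeta|}=\frac{|x\zeta|}y\le1+\frac{x\sin\omega}y$$

to bound (29) by

$$2^{m-1}\Big(\frac{m!}e+\frac1\pi\int_0^\infty y^{m-1}e^{-y}\,dy\Big)=2^{m-1}m!\Big(\frac1e+\frac1{\pi m}\Big).$$

The result follows because $2/e+1/(2\pi)<1$. ∎

For $m=2$, Theorem 4.1 allows us to exploit the cancellation in $A_2F_p$.

**Lemma 5.2.** *We have $\|A_2F_p\|\le1/8$ for $p\in\mathbb N^*$, and $\|A_2F_p\|\le3/16$ for every real $p\ge2$.*

*Proof.* Let $\eta$ be as in (26). By (28), the contribution of the first term of (27) to $A_2F_p(x)$ has modulus at most

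$$\frac1{24\pi}\int_0^\pi ye^{-y}|8+3x\zeta|\,d\omega\le\frac1{24\pi}\int_0^\pi\eta(y)\,d\omega+\frac1{8\pi}\int_0^{2x}ye^{-y}\,dy.\tag{30}$$

If $x\le2$, this is at most

$$\frac{e^{-2/3}}6+\frac{1-5e^{-4}}{8\pi}<0.122.$$

If $x>2$, then $y\ge2$ for $\omega\ge\pi/2$, and $\eta\le4e^{-2}$ on $[2,\infty)$. In this case, (30) is at most

$$\frac{e^{-2/3}+e^{-2}}{12}+\frac1{8\pi}<0.095.$$

This proves the assertion for integer $p$. For non-integer $p>2$, the second term of (27) contributes at most

$$\frac{|\sin\pi p|}{48\pi}\int_1^\infty\eta\big(x(1+r)\big)\frac{1+r}{r^p}\,dr\le\frac{e^{-2/3}}{12}\,\frac{|\sin\pi p|}\pi\Big(\frac1{p-2}+\frac1{p-1}\Big).$$

The right-hand side is at most $(1+1/\pi)e^{-2/3}/12<1/16$. ∎

**Corollary 5.1.** *Let $m\ge2$, $t>0$ and $p\in\mathbb N^*\cup[m,\infty)$. Then*

$$\|L_t^{[m]}F_p-F_p\|\le\frac1{7\,m!}\Big(\frac3t\Big)^m,\qquad\|M_t^{[m]}F_p-F_p\|\le\frac15\Big(\frac2t\Big)^m.\tag{31}$$

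*Moreover,*

$$\|M_t^{[2]}F_p-F_p\|\le\begin{cases}1/(4t^2),&p\in\mathbb N^*,\\ 5/(16t^2),&p\ge2.\end{cases}\tag{32}$$

*Neither constant in (32) can be replaced by a number smaller than $1/8$.*

*Proof.* Let $r_0:=1$ and $r_n:=\sum_{k=1}^nb_{n,k}$, with $b_{n,k}$ as in (8). Separating the first part of each composition, we get $r_n=\sum_{j=1}^nr_{n-j}/(j+1)$. Hence

$$r_{n+1}=\frac{r_n}2+\sum_{j=1}^n\frac{r_{n-j}}{j+2}\le\frac32r_n,\qquad n\ge1.$$

Since $r_2=7/12$, Lemma 5.1 gives

$$\sum_{k=1}^mc_{m,k}\|x^kF_p^{(m+k)}(x)\|\le\frac{2^{m-1}r_m}{m!}\le\frac7{54}\,\frac{3^m}{m!}\le\frac{3^m}{7\,m!}.$$

The first inequality in (31) follows from (15). Since $3^m/m!\le9/2$, (16) gives

$$t^m\|M_t^{[m]}F_p-F_p\|\le2^{m-2}\Big(\frac18+\frac9{14}\Big)<\frac{2^m}5.$$

The remaining assertions follow from Theorem 4.2(ii), Lemma 5.2 and the equality $\|F_2''\|=1$. ∎

## 6. Applications to Erlang mixtures, random sums and phase-type distributions

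Since the preceding bounds do not depend on the shape parameter, they pass to mixtures, as in [12], Section 5. Consider a distribution function

$$F(x)=q_0+\sum_{j\ge1}q_jF_{p_j}(a_jx),\qquad x\ge0,\tag{33}$$

where $q_j\ge0$, $\sum_{j\ge0}q_j=1$, $p_j\in\mathbb N^*$ and $a_j>0$.

**Proposition 6.1.** *Let $F$ be as in (33), and put $\mu_m:=\sum_{j\ge1}q_ja_j^m$. For all $m\ge2$ and $t>0$,*

$$\|M_t^{[2]}F-F\|\le\frac{\mu_2}{4t^2},\qquad\|M_t^{[m]}F-F\|\le\frac{2^m\mu_m}{5t^m},\qquad\|L_t^{[m]}F-F\|\le\frac{3^m\mu_m}{7\,m!\,t^m}.$$

*Proof.* The operators preserve constants, and by dominated convergence they can be applied to (33) term by term. By (7), the uniform error for $F_p(a\,\cdot)$ with parameter $t$ equals the uniform error for $F_p$ with parameter $t/a$. Now apply Corollary 5.1. ∎

In the first inequality, $1/4$ replaces the constant $17/12+27/(16e)\approx2.0375$ of [12], Proposition 5.2. By Corollary 5.1, it is within a factor 2 of the best possible constant.

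**Corollary 6.1.** *Let $a>0$, and let $G$ be one of the following:*

(i) *the distribution function of $\sum_{i=1}^NX_i$, where the $X_i$ are independent with a common distribution (33) in which all $a_j\le a$, and $N$ is a non-negative integer-valued random variable independent of them;*

(ii) *a phase-type distribution function $1-\boldsymbol\alpha e^{xT}\mathbf 1$, with initial vector $\boldsymbol\alpha$ and subgenerator $T$ such that $\max_i|T_{ii}|\le a$.*

*Then, for all $m\ge2$ and $t>0$,*

$$\|M_t^{[2]}G-G\|\le\frac{1-G(0)}4\Big(\frac at\Big)^2,\qquad\|M_t^{[m]}G-G\|\le\frac{1-G(0)}5\Big(\frac{2a}t\Big)^m,$$

*and*

$$\sup_{n\ge0}\Big|M_t^{[m]}G\Big(\frac nt\Big)-G\Big(\frac nt\Big)\Big|\le\frac{1-G(0)}{7\,m!}\Big(\frac{3a}t\Big)^m.$$

*Proof.* By Proposition 6.1, it suffices to write $G$ in the form (33) with all rates equal to $a$. Such representations are known (see [16] and [9]), and we recall them.

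In case (i), an exponential random variable with rate $a_j\le a$ is a geometric sum of independent exponential random variables with rate $a$. Hence each $X_i$, and therefore $\sum_{i=1}^NX_i$, is distributed as the sum of an independent random number of such variables.

In case (ii), the matrix $P:=I+T/a$ is substochastic and $e^{xT}=e^{-ax}e^{axP}$. Expanding the last exponential, we get

$$G(x)=G(0)+\sum_{j\ge1}\boldsymbol\alpha P^{j-1}(I-P)\mathbf 1\;F_j(ax),$$

and the coefficients are non-negative. ∎

**Remark 6.1.** For the distributions in Corollary 6.1, convergence does not require refining the interpolation grid. For fixed $t>2a$, the uniform error tends to 0 at least geometrically as $m\to\infty$. At the grid points, it tends to 0 faster than any geometric sequence, for every $t>0$. These statements refer to exact arithmetic: the weights in (3) alternate in sign and become large, so the working precision has to grow with $m$.
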